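\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Local existence of semi-conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A complex function preserves Kock's Laplace neighbourhood of the diagonal
precisely when it solves $g(df,df)=0$. On a surface, this is the equation
of isothermal coordinates. We prove that in every dimension $\geq 3$, for a
generic smooth metric, it has no non-constant $C^2$ solution on any connected
open set, although it always has $C^1$ solutions. The main tool is a version of
Lewy's non-solvability theorem for fully non-linear first order equations.

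\section*{Introduction}

Kock \cite{K1} attaches to a Riemannian manifold $(M,g)$ a relation $\sim_L$,
between the first and the second neighbourhood of the diagonal, which
supports the Laplace operator. He shows that the diffeomorphisms preserving
$\sim_L$ are the conformal ones, and, in \cite{K2}, that the submersions
preserving it are the {\em semi-conformal} ones. Semi-conformal maps include
all harmonic morphisms and have been much studied, see \cite{BW}. Here we ask
whether a given manifold admits any such maps, even locally, apart from real
functions and conformal diffeomorphisms.

The essential case is that of maps $f=u+iv$ into the complex plane, where the
condition is
\begin{equation} g(df,df)=0. \label{eik}\end{equation}
It says that $u$ and $v$ are conjugate: their gradients are orthogonal and
have the same length. On a surface, local solutions with $df\neq 0$ were found
by Gauss for analytic metrics, and by Korn and Lichtenstein for smooth ones,
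cf.\ \cite{Chern}. In dimension $m\geq 3$, (\ref{eik}) is still one equation
for one unknown, and for analytic $g$ the Cauchy--Kovalevskaya theorem solves
it. Applying this to Taylor polynomials, one sees that for any smooth $g$ it
can be solved on every infinitesimal neighbourhood of a point. Thus no
expression in the curvature and its derivatives obstructs it. To our knowledge,
it has remained open whether it can be solved locally for smooth $g$.

We show that the answer is no, in the strongest sense. {\em For a generic
smooth metric in dimension $m\geq 3$, every $C^2$ solution of (\ref{eik}), on
any connected open set, is constant.} More generally, every smooth
semi-conformal map from such a set to a manifold of dimension $n$,
$2\leq n<m$, is constant (Theorem \ref{main}). On the other hand, {\em every}
smooth metric admits local $C^1$ solutions with $df\neq 0$
(Theorem \ref{flex}).

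\medskip

The closest earlier result is LeBrun's theorem \cite{LeBrun} that the twistor
CR manifold of a conformal $3$-manifold is locally embeddable only if the
conformal structure is analytic. A solution of (\ref{eik}) gives only a
$3$-dimensional CR submanifold of that $5$-manifold (cf.\ \cite{BE} for the flat
case), and LeBrun's theorem does not exclude it. It is also known that a metric
may have no local harmonic morphisms to surfaces \cite{BW}. That system is
overdetermined, however, and fails already for analytic metrics.

For linear equations, non-solvability goes back to Lewy \cite{Lewy} and
H\"ormander \cite{Hor}. Nirenberg \cite{Nir} and Jacobowitz and Treves \cite{JT}
constructed vector fields with no non-constant first integral. From these works
we borrow the use of Baire's theorem, of perturbations with small support, and
of phase functions with positive imaginary part. The new difficulty is that the
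linearization of (\ref{eik}) depends on the unknown solution, which need not be
smooth, nor close to any solution that we know. We overcome it by an exact
identity, valid for all functions at once. The identity uses the holomorphic
Hamiltonian flow, as do the uniqueness theorems of \cite{BGT} and \cite{Met}.

\medskip

Section 2 contains this identity. Section 3 deduces a Lewy theorem for
arbitrary analytic first order equations (Theorem \ref{lewy}). Section 4 deals
with generic metrics, and with complex phases in geometrical optics, and
Section 5 constructs the $C^1$ solutions.

\section{Preliminaries}

Manifolds are smooth and second countable. The metric $g$ is extended complex
bilinearly to covectors. In coordinates, $g(p,p)=p^T\cdot G(x)\cdot p$, where
$G$ is the inverse of the matrix of the metric. We write $B_r$ for the closed
ball of radius $r$ around $0\in\R^m$, and $C^{1,1}$ for the functions with
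Lipschitz differential.

A map $\phi :M\to N$ of Riemannian manifolds is {\em semi-conformal} if, at each
point, $d\phi\circ d\phi^*$ is a scalar multiple of the identity. For $N=\C$,
this is (\ref{eik}). The link with \cite{K1} is as follows. In normal
coordinates at $x=0$, the relation $z\sim_L x$ means
$z_iz_j=\delta_{ij}|z|^2/m$, and in $\C$ the $L$-neighbours of $0$ are the
elements of square zero. For $z\sim_L x$ we therefore have
$$(f(z)-f(x))^2=\frac{1}{m}\,g(df_x,df_x)\,|z|^2 ,$$
so that $f$ preserves $\sim_L$ if and only if (\ref{eik}) holds. Apart from this
remark, our arguments are classical rather than synthetic.

Let $H(x,p)$ be smooth on an open subset of $\R^m\times\C^m$, and holomorphic in
$p$. A complex $C^2$ function $f$ determines the complex $C^1$ vector field
$X=H_p(x,df(x))$.

\begin{defn} The function $f$ is {\em twisted} at $x$ (with respect to $H$) if
$X$, $\overline X$ and $[X,\overline X]$ are linearly independent at $x$.
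\end{defn}

This is an open condition on $x$. It is unchanged if $X$ is multiplied by a
$C^1$ function without zeros. For a solution of (\ref{eik}), it says that
$df\neq 0$ and that the plane field spanned by $\nabla u$ and $\nabla v$ is not
involutive at $x$. The Hopf map $S^3\to S^2$, read in a conformal chart of
$S^2$, is an example.

The smooth metrics on $M$, and the smooth real functions on an open subset of
$\R^m$, carry the topology of uniform convergence of all derivatives on compact
sets. A property is {\em generic} if it holds outside a countable union of
nowhere dense sets. By Baire's theorem, it then holds on a dense set. We need
the easy case of Thom's transversality theorem. Let $J^k$ be the vector space of
$k$-jets at $0\in\R^m$ of symmetric matrices (respectively, of real functions).

\begin{lemma} Let $Z\subseteq J^k$ be a countable union of images of smooth maps
from manifolds of dimension $<\dim J^k-m$. Then, in a given chart, the $k$-jet
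of a generic metric (respectively, function) belongs to $Z$ at no point.
\label{jets}\end{lemma}

{\bf Proof.} Both $Z$ and the chart are countable unions of compact sets. For
compact $Z'\subseteq Z$ and compact $K$ in the chart, the metrics whose jet lies
in $Z'$ at some point of $K$ form a closed set. It has no interior. For, add to
a metric a small polynomial of degree $\leq k$, cut off outside a neighbourhood
of $K$. The polynomials for which the sum has its jet in $Z$ at some point of
$K$ lie in countably many smooth images of manifolds of dimension $<\dim J^k$,
so they form a null set. The same argument applies to functions.

\section{A moment condition}

In this Section, $H$ is holomorphic near a point $(0,p_0)\in\C^m\times\C^m$,
with $0$ regarded as the origin of $\R^m$. We put $a=H_p(0,p_0)$ and assume
$a_m\neq 0$.

Consider the system $\dot x=H_p$, $\dot p=-H_x$ in complex time. By the inverse
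function theorem, each $(x,p)$ near $(0,p_0)$ is reached, in a unique small time
$t$, by a unique trajectory starting near $(0,p_0)$ on the hyperplane $x_m=0$.
Let $y$ and $\eta$, in $\C^{m-1}$, be the first $m-1$ coordinates of the initial
position and of the initial momentum. Let
$$W=\int_0^t (p\cdot\dot x-H)\,ds$$
be the action along the trajectory. Then $t,y,\eta,W$ are holomorphic functions
on a neighbourhood $\Omega$ of $(0,p_0)$, and the formula for the variation of
the action reads
\begin{equation} dW=p\cdot dx-\eta\cdot dy-H\,dt . \label{action}\end{equation}
On $x_m=0$ we have $t=0$ and $y_i=x_i$, while along trajectories $\dot t=1$ and
$\dot y=0$. Hence, at $(0,p_0)$,
\begin{equation} dt=\frac{dx_m}{a_m},\qquad dy_i=dx_i-\frac{a_i}{a_m}\,dx_m .
\label{linear}\end{equation}
Note that no $dp$ occurs here.

Now let $f\in C^{1,1}(B_r)$ be any function with $(x,df(x))\in\Omega$ for all
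$x\in B_r$. Substituting $p=df(x)$, we regard $t,y,\eta,W$ as Lipschitz
functions on $B_r$. Put
$$\chi=H(x,df(x)),\qquad S=f-W .$$
Since $df=p\cdot dx$, equation (\ref{action}) gives, almost everywhere,
\begin{equation} dS=\eta\cdot dy+\chi\,dt . \label{key}\end{equation}
In other words, with $y$ and $t$ as independent variables, the non-linear
equation $H(x,df)=\chi$ has become the linear equation
$\partial S/\partial t=\chi$, with no error term.

We write $\omega=dy_1\wedge\ldots\wedge dy_{m-1}$ and
$dt\wedge\omega=J\,dx_1\wedge\ldots\wedge dx_m$. By (\ref{linear}),
\begin{equation} J(x)=\frac{(-1)^{m-1}}{a_m}+O\bigl(|x|+|df(x)-p_0|\bigr),
\label{jac}\end{equation}
with a constant that depends only on $H$ and on a bound for the second
derivatives of $f$.

\begin{prop} Let $w$ be a polynomial in $y$, regarded as a function on $B_r$,
and let $c>0$. Assume that $\im w\geq c$ for $r/2\leq |x|\leq r$, that $\chi$ is
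supported in $B_{r/2}$, and that $|w|\leq c/2$ on the support of $\chi$. Then
$$\int_{B_r}\chi J\,dx=0 .$$
\label{moment}\end{prop}

{\bf Proof.} Let $\theta$ be smooth, equal to $1$ on $B_{r/2}$, and with support
in the interior of $B_r$. For a Lipschitz function $h$ with such support, we
have $\int dh\wedge\omega=0$; this follows from Stokes' theorem by mollifying
$h$ and the $y_i$. Take $h=\theta S/(w-\zeta)$, where $\zeta\in\C$ and
$|\zeta|>\max|w|$. Since $dw\wedge\omega=0$, we get from (\ref{key})
$$\int\frac{\chi J\,dx}{w-\zeta}=-\int\frac{S\,d\theta\wedge\omega}{w-\zeta}.$$
The left hand side is holomorphic in $\zeta$ for $|\zeta|>c/2$, and the right
hand side for $\im\zeta<c$. These two regions cover $\C$, and their intersection
is connected. So the two sides together define an entire function. It tends to
$0$ at infinity, and therefore vanishes. Its coefficient of $1/\zeta$ at
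infinity is $-\int\chi J\,dx$.

\section{A non-linear Lewy theorem}

Let $H_1$ be smooth, and holomorphic in $p$. Let $f_1$ be a $C^2$ solution of
$H_1(x,df)=0$ which is twisted at $0$. Write $p_1=df_1(0)$, and let $A$ be the
Hessian matrix of $f_1$ at $0$. We number the coordinates so that
$\partial H_1/\partial p_m\neq 0$ at $(0,p_1)$.

Given $\delta>0$, we call a function $H$ {\em admissible} if it is holomorphic
near the set $\{0\}\times\{|p-p_1|\leq\delta\}$, and if on this set all
derivatives of $H-H_1$ of order $\leq 2$ are at most $\delta$ in modulus. We call
a function $f\in C^{1,1}(B_r)$ {\em admissible} if
$$|df(0)-p_1|\leq\delta,\qquad |D^2f-A|\leq\delta\ \mbox{ almost everywhere}.$$
For $\delta$ small, Section 2 applies to any admissible $H$ at the point
$(0,p_0)$ with $p_0=df(0)$. It is essential that the $\delta$ of the following
Lemma does not depend on the size of the domain of holomorphy of $H$.

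\begin{lemma} If $\delta$ is small enough, then for all admissible $H$ and $f$
there is a polynomial $w$ in $y$, without constant term, such that
$\im w(y(x,df(x)))>0$ for all sufficiently small $x\neq 0$.
\label{peak}\end{lemma}

{\bf Proof.} The $2$-jet of $y$ at $(0,p_0)$ is determined by the $2$-jet of $H$
there, and depends continuously on it. We first treat the model case, in which
$p_0=p_1$, $H$ is the second order Taylor polynomial of $H_1$ at $(0,p_1)$, and
$df(x)=p_1+Ax$. Put $Y(x)=y(x,p_1+Ax)$, and
$$X_0(x)=H_p(x,p_1+Ax)=a+Tx+O(|x|^2).$$
This field has the same $1$-jet at $0$ as the field $X$ of $f_1$. Since $y$ is
constant on trajectories, $y_x\cdot H_p=y_p\cdot H_x$, whence
$$X_0Y=y_p\cdot(H_x+AH_p).$$
Both factors vanish at $x=0$: the first by (\ref{linear}), the second by
differentiation of $H_1(x,df_1)=0$. So $X_0Y=O(|x|^2)$.

Write $a=\alpha+i\beta$. At $0$ we have
$[X,\overline X]=-2i\im(T\overline a)$. As $f_1$ is twisted, the real vectors
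$\alpha$, $\beta$, $\im(T\overline a)$ are independent. We may therefore choose
$\xi\in\R^m$ with
$$\xi\cdot a=0,\qquad \xi\cdot\im(T\overline a)<0 .$$
Let $\xi'=(\xi_1,\ldots,\xi_{m-1})$. By (\ref{linear}),
$$\xi'\cdot Y(x)=\xi\cdot x+\tfrac12 q(x,x)+O(|x|^3)$$
for some complex symmetric bilinear form $q$. Applying $X_0$, we find
$q(a,x)=-\xi\cdot Tx$ for all $x$. Taking $x=\overline a$ gives
\begin{equation} \im q(\alpha,\alpha)+\im q(\beta,\beta)
=-\xi\cdot\im(T\overline a)>0 . \label{levi}\end{equation}

Let $s_1,s_2,\tau_1,\ldots,\tau_{m-2}$ be real linear coordinates, dual to a basis
that begins with $\alpha,\beta$. The linear forms $z=s_1+is_2$ and $\tau_j$
vanish on $a$, so by (\ref{linear}) they are linear combinations of the linear
parts of the $Y_i$. By (\ref{levi}), on the plane $\tau=0$ we have
$\frac12\im q(x,x)=c|z|^2+\im(bz^2)$ with $c>0$ and $b\in\C$. For large $K$, the
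imaginary part of
$$\tfrac12 q(x,x)-bz^2+iK\sum\tau_j^2$$
is therefore positive definite on $\R^m$. Thus there is a quadratic form $\kappa$
such that, for $w=\xi'\cdot y+\kappa(y)$, the function $\im w(Y(x))$ is a positive
definite quadratic form, up to $O(|x|^3)$.

In the general case, we keep $\kappa$ and adjust $\xi'$. The linear part of
$\xi'\cdot y$ is a real form in $x$ precisely when $\xi'$ is orthogonal to
$\im\bigl((a_1,\ldots,a_{m-1})/a_m\bigr)$. This vector is non-zero, because
$\alpha$ and $\beta$ are independent. So the condition can be maintained by a
change of $\xi'$ that is small with $\delta$. Then $\im w$, as a function of
$(x,p)\in\R^m\times\C^m$, has a critical point at $(0,p_0)$, and its Hessian there
is close to that of the model. Finally, $|df(x)-p_0-Ax|\leq\delta|x|$. For small
$\delta$, we get $\im w\geq c'|x|^2-O(|x|^3)$ with $c'>0$.

\medskip

We fix such a $\delta$.

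\begin{prop} Let $H$ be admissible, and let $r>0$ be so small that $H(x,df(x))$
is defined on $B_r$ for all admissible $f$. There is an $\epsilon>0$ with the
following property. If $\chi\geq 0$ is continuous, supported in $B_\epsilon$, and
not identically zero, then $H(x,df)=\chi$ has no admissible solution on $B_r$.
\label{bump}\end{prop}

{\bf Proof.} Otherwise there are such functions $\chi_k$, with supports shrinking
to $0$, and admissible solutions $f_k$, with $f_k(0)=0$. By Ascoli's theorem we
may assume that $f_k$ converges in $C^1(B_r)$ to an admissible $f$. Construct
$t,y,\eta,W$ at $(0,df(0))$, and take $w$ from Lemma \ref{peak}. After decreasing
$r$, we have $(x,df(x))\in\Omega$ on $B_r$, and $\im w(y(x,df(x)))\geq 2c>0$ for
$r/2\leq|x|\leq r$. Since $w$ vanishes at $(0,df(0))$, the hypotheses of
Proposition \ref{moment} hold for $f_k$ when $k$ is large. So
$\int\chi_kJ_k\,dx=0$. But by (\ref{jac}), $J_k$ tends to a non-zero constant,
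uniformly on the support of $\chi_k$. As $\chi_k\geq 0$ and $\int\chi_k\,dx>0$,
this is a contradiction.

\begin{thm} Let $U\subseteq\R^m$ be open, and let $H$ be holomorphic on a
neighbourhood of $U\times\C^m$. For a generic real $\chi\in C^\infty(U)$, no $C^2$
solution of
$$H(x,df)=\chi ,$$
on any open subset of $U$, is twisted at any point.
\label{lewy}\end{thm}

For $H$ linear in $p$, twisting does not depend on $f$, and we recover
non-solvability of the kind found by Lewy and H\"ormander.

\medskip

{\bf Proof.} Twisting is an open condition. So it suffices to fix a closed ball
$B\subseteq U$ with rational centre and radius, and to exclude solutions in
$C^2(B)$ which are twisted at the centre, which we take to be $0$. The pairs
$(\chi,f)$, where $f$ is such a solution, form a separable metric space. It is
therefore enough to show that each pair $(\chi_1,f_1)$ has a neighbourhood whose
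projection to $C^\infty(U)$ is nowhere dense.

Choose $\delta$ for $H_1=H-\chi_1$ and $f_1$, and then $B_r\subseteq B$ such that
$|D^2f_1-A|\leq\delta/2$ on $B_r$. Let $\mathcal E$ be the set of $\chi$ for which the
equation has an admissible solution on $B_r$. It is closed, by Ascoli's theorem.
Let $\mathcal O$ be the open set of $\chi$ whose derivatives of order $\leq 2$ at
$0$ differ by less than $\delta$ from those of $\chi_1$. A neighbourhood of
$(\chi_1,f_1)$ projects into $\mathcal E\cap\mathcal O$, and it remains to see
that this set has no interior.

If it had, it would have an interior point $\chi_0$ which is a polynomial near
$B_r$. Then $H-\chi_0$ is admissible. Take $\epsilon$ from Proposition \ref{bump},
and a smooth non-zero $\chi\geq 0$ supported in $B_\epsilon$. For all $s>0$ we have
$\chi_0+s\chi\notin\mathcal E$, a contradiction.

\section{Generic metrics}

Let $M$ have dimension $m\geq 3$. We treat twisted and untwisted solutions of
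(\ref{eik}) separately.

\begin{prop} For a generic metric on $M$, no local $C^2$ solution of (\ref{eik})
is twisted at any point.
\label{twisted}\end{prop}

{\bf Proof.} We use a countable atlas, and argue as for Theorem \ref{lewy}, with
pairs $(g,f)$ in place of $(\chi,f)$. Given $(g_1,f_1)$, choose $j$ with
$\partial_jf_1(0)\neq 0$, and put
$$H_g(x,p)=\frac{p^T\cdot G(x)\cdot p}{p_j^2}.$$
Near $0$, the field $X$ of $f_1$ with respect to $H_{g_1}$ is a non-vanishing $C^1$
multiple of $\nabla f_1$. So $f_1$ is twisted with respect to $H_1=H_{g_1}$. Choose
$\delta$ and $r$ as before, and so small that $\partial_jf\neq 0$ on $B_r$ for all
admissible $f$.

Let $\mathcal E$ be the closed set of metrics for which (\ref{eik}) has an admissible
solution on $B_r$. Let $\mathcal O$ be the open set of metrics $g$ for which $H_g$
satisfies, strictly, the inequalities in the definition of admissibility. If
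$\mathcal E\cap\mathcal O$ had an interior point, it would have one, $g_0$, whose
matrix $G_0$ is polynomial near $B_r$. Then $H_{g_0}$ is admissible. Let $g$ be
obtained from $g_0$ by subtracting $s\chi$ from the $(j,j)$ entry of $G_0$, with
$\chi$ as before and $s>0$ small. For admissible $f$, equation (\ref{eik}) for $g$
reads
$$H_{g_0}(x,df)=s\chi .$$
By Proposition \ref{bump}, $g\notin\mathcal E$, which is a contradiction.

\medskip

A surface in $M$ is {\em umbilic} if its second fundamental form is the product
of its induced metric and a normal vector field. The next Lemma is a count of
jets, in the spirit of \cite{MW}.

\begin{lemma} For a generic metric, $M$ contains no umbilic $C^2$ surface.
\label{umbilic}\end{lemma}

{\bf Proof.} In a chart of the atlas, and after permuting the coordinates, such a
surface is locally the graph of a map $h:\R^2\to\R^{m-2}$.

We first show that $h$ is smooth. Put $P^\alpha_i=\partial_ih^\alpha$. The
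components of the second fundamental form are
$\frac12(\partial_iP^\alpha_j+\partial_jP^\alpha_i)+F^\alpha_{ij}$, where $F$, like the
induced metric $\gamma$, is a smooth function of $(x_1,x_2,h,P)$. The condition is
that their trace-free part with respect to $\gamma$ vanishes. For each $\alpha$, this
is an inhomogeneous Cauchy--Riemann system for $(P^\alpha_1,P^\alpha_2)$, whose
coefficients and right hand side are as regular as $P$. By Schauder regularity for
first order elliptic systems, applied repeatedly, the $C^1$ function $P$ is smooth.

Now subtract $h$ from the last $m-2$ coordinates, so that the surface becomes the
$(x_1,x_2)$-plane. Let $g_{ab}$ be the components of the metric in the new
coordinates, and let $i,j\leq 2<\alpha,\beta$. On the plane,
$$\Gamma^\alpha_{ij}=-\tfrac12\sum_\beta g^{\alpha\beta}\partial_\beta g_{ij}+\ldots ,$$
where the omitted terms contain only derivatives along the plane. The surface is
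umbilic when each matrix $(\Gamma^\alpha_{ij})_{i,j}$ is proportional to $(g_{ij})$.
Since $(g^{\alpha\beta})$ is invertible, this determines $\partial_\beta g_{12}$ and
$\partial_\beta g_{22}$ on the plane, in terms of the $\partial_\beta g_{11}$ and of
the restrictions of the $g_{ab}$ to the plane. So $(m-2)k(k+1)$ coefficients of the
$k$-jet of $(g_{ab})$ are smooth functions of the others.

The $k$-jet of the metric in the original coordinates is a smooth function of these
other coefficients and of the $(k+1)$-jet of $h$. The number of parameters is
$$\dim J^k-(m-2)\Bigl(k(k+1)-\tfrac12(k+2)(k+3)\Bigr),$$
which is less than $\dim J^k-m$ for large $k$. Lemma \ref{jets} applies.

\begin{thm} Let $M$ be a manifold of dimension $m\geq 3$. For a generic smooth
metric on $M$, the following hold on every connected open set $U\subseteq M$.

1) Every $C^2$ semi-conformal map from $U$ to a Riemannian surface is constant. In
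particular, every $C^2$ solution of $g(df,df)=0$ on $U$ is constant.

2) Every smooth semi-conformal map from $U$ to a Riemannian manifold of dimension
$n$, $2\leq n<m$, is constant.
\label{main}\end{thm}

{\bf Proof.} 1) Using an isothermal coordinate on the surface, a non-constant map
gives a $C^2$ solution $f$ of (\ref{eik}), with $df\neq 0$, on some open set. By
Proposition \ref{twisted}, the $C^1$ plane field spanned by $\nabla u$ and $\nabla v$
is involutive there. By Frobenius' theorem it has integral surfaces, and these are
$C^2$, since their tangent planes are $C^1$. Put $X=\nabla f$. Differentiating
(\ref{eik}) gives $\mathrm{Hess}f(X,\cdot)=0$, that is, $\nabla_XX=0$. So the second
fundamental form $\mathrm{II}$ of an integral surface satisfies
$\mathrm{II}(X,X)=0$, or
$$\mathrm{II}(\nabla u,\nabla u)=\mathrm{II}(\nabla v,\nabla v),\qquad
\mathrm{II}(\nabla u,\nabla v)=0 .$$
As $\nabla u$ and $\nabla v$ are orthogonal and of equal length, the surface is
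umbilic. This contradicts Lemma \ref{umbilic}.

2) By 1), we may assume $n\geq 3$. A non-constant semi-conformal map $\phi$ is a
submersion near some point. There we may replace $n$ of the coordinates of a chart
of the atlas by the components $\phi^1,\ldots,\phi^n$. In the new coordinates,
$g^{ij}=\Lambda\,h^{ij}(\phi)$ for $i,j\leq n$, where $\Lambda$ is a function and $h$
is the metric of the target. So the $k$-jet of $g$ in the original coordinates is a
smooth function of the $k$-jet of $h$, which has $O(k^{m-1})$ coefficients, and of
the jets of order $\leq k+1$ of $\phi$, $\Lambda$ and the remaining $g^{ij}$. The
latter are
$$n+1+\tfrac12m(m+1)-\tfrac12n(n+1)\leq\tfrac12m(m+1)-2$$
functions of $m$ variables. Each contributes $k^m/m!+O(k^{m-1})$ coefficients. So
Lemma \ref{jets} applies for large $k$.

\medskip

Thus, for a generic metric, no smooth submersion to a manifold of dimension
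$2\leq n<m$ preserves $\sim_L$, however small its domain. Equivalently, no open set
carries a smooth conformal foliation of such a codimension. Also, there is no smooth
chart in which $g^{11}=g^{22}$ and $g^{12}=0$. This contrasts with the theorem of
DeTurck and Yang \cite{DY}, by which every smooth metric in dimension $3$ can be
locally diagonalized.

\medskip

Theorem \ref{lewy} applies equally to the eikonal equation of optics, where $\chi$ is
the square of the refractive index. Its real solutions always exist locally. Non-real
solutions are the phases of evanescent waves, cf.\ \cite{MT} for the planar theory.

\begin{coroll} Let $m\geq 3$. For a generic real $\chi\in C^\infty(\R^m)$, every
smooth complex solution of $\sum_i(\partial_if)^2=\chi$, on a connected open set where
$\chi>0$, has constant imaginary part.
\end{coroll}

{\bf Proof.} Let $f=u+iv$, and restrict to an open set where $\nabla v\neq 0$. We have
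$\nabla u\cdot\nabla v=0$ and $|\nabla u|^2=\chi+|\nabla v|^2>0$, so the two gradients
are independent. By Theorem \ref{lewy}, their span contains
$[\nabla u,\nabla v]=-2\,D^2u\cdot\nabla v$.

Fix a point. After one of countably many rotations, we may assume that
$\partial_mu\neq 0$ and $\partial_mv\neq 0$ there, and that the component $\nu$ of $e_m$
orthogonal to both gradients is non-zero. Then $\nu_m=|\nu|^2\neq 0$. So the equations
$$D^2u(\nabla v,\nu)=0,\qquad \nabla u\cdot\nabla v=0$$
can be solved for $\partial_m^2u$ and $\partial_mv$, respectively. By induction on the
number of derivatives in $x_m$, the $(k+1)$-jet of $f$ at the point is a smooth function
of the jets of order $\leq k+1$ of $u$, $\partial_mu$ and $v$ along a hyperplane. So the
$k$-jet of $\chi$ depends on $O(k^{m-1})$ parameters, and Lemma \ref{jets} excludes this
for generic $\chi$.

\section{Solutions of class $C^1$}

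We now show that ``$C^2$'' cannot be replaced by ``$C^1$'' in Theorem \ref{main}. The
method is that of corrugations, due to Nash \cite{Nash} and Kuiper \cite{Kuiper}, cf.\
also \cite{Gromov}. Our corrugations make the argument of the error $g(df,df)$
oscillate, while its modulus decreases.

\begin{lemma} There are constants $\rho_0>0$ and $C$, and a smooth complex function
$\gamma(\mu,\rho,s)$, defined for $|\mu-4|\leq 1$, $|\rho|\leq\rho_0$ and $s\in\R$, which
is $2\pi$-periodic in $s$ with mean value $0$, such that
$$\mu+2\gamma+\gamma^2=\mu e^{\sigma},\qquad |\gamma|,|\sigma|\leq C|\rho|,\qquad
\re\sigma\leq-\rho^2/10 ,$$
for a suitable $\sigma=\sigma(\mu,\rho,s)$.
\label{loop}\end{lemma}

{\bf Proof.} The function $F(\sigma)=\sqrt{1+\mu(e^\sigma-1)}-1$ is holomorphic near $0$,
with $F(0)=0$, $F'(0)=\mu/2$ and $F''(0)/F'(0)=1-\mu/2$. Put $\gamma=F(\sigma)$, where
$\sigma=\sigma_0+i\rho\cos s$. By the implicit function theorem, the condition that
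$\gamma$ have mean value $0$ determines $\sigma_0$ as a smooth function of $(\mu,\rho)$,
and
$$\sigma_0=\tfrac14(1-\mu/2)\rho^2+O(|\rho|^3).$$
It remains to note that $\re(1-\mu/2)\leq-1/2$.

\medskip

We work in a chart of a Riemannian manifold of dimension $m\geq 3$. Let $\mathcal K$ be a
compact set of pairs $(x,p)$ such that $\re p$ and $\im p$ are independent.

\begin{prop} There are $\theta<1$, $C$ and $\epsilon_0>0$, depending only on $g$ and
$\mathcal K$, with the following property. Let $f$ be smooth on a closed cube $Q$, with
$(x,df(x))\in\mathcal K$ and $|g(df,df)|\leq\epsilon\leq\epsilon_0$ on $Q$. Then there is
a smooth $\tilde f$ on $Q$ with
$$\|\tilde f-f\|_{C^1}\leq C\sqrt\epsilon,\qquad
|g(d\tilde f,d\tilde f)|\leq\theta\epsilon .$$
\label{stage}\end{prop}

{\bf Proof.} Write $E=g(df,df)$. Using a fine cubical grid, choose finitely many smooth
functions $\psi_\nu:Q\to[0,1]$, with small supports, such that at each point one of them
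equals $1$, and no point lies in more than $2^m$ supports. Pick $x_\nu$ in the support of
$\psi_\nu$. Discard those $\nu$ for which $|E(x_\nu)|<\epsilon/2$. If the grid is fine,
then $|E|\leq 0.6\,\epsilon$ on the discarded supports.

For each remaining $\nu$, the map $\xi\mapsto g(df,\xi)$, from real covectors at $x_\nu$
to $\C$, is onto, with a right inverse bounded in terms of $\mathcal K$. It has a non-zero
kernel, because $m\geq 3$. So for small $\epsilon_0$ there is a real constant covector
$\xi_\nu$ such that, at $x_\nu$,
$$g(\xi_\nu,\xi_\nu)=1,\qquad g(df,\xi_\nu)^2=E/4 .$$
Put $q=g(\xi_\nu,\xi_\nu)$, $b=g(df,\xi_\nu)$ and $\mu=qE/b^2$. If the grid is fine, then on
the support of $\psi_\nu$ the functions $q$, $b$ and $E$ are within one per cent of their
values at $x_\nu$. In particular, $|b|$ is comparable to $\sqrt\epsilon$, and
$|\mu-4|<1/2$.

Fix a small $\rho>0$, and take the remaining indices $\nu$ in turn. At the step $\nu$,
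compute $E$, $b$ and $\mu$ from the current $f$, and add to $f$ the function
$N^{-1}\Phi(x,N\xi_\nu\cdot x)$, where $N$ is large and
$$\Phi(x,s)=\frac bq\int_0^s\gamma(\mu(x),\rho\psi_\nu(x),s')\,ds' .$$
This $\Phi$ is periodic in $s$, and is $0$ off the support of $\psi_\nu$. Up to errors
$O(1/N)$, the step leaves $f$ unchanged, adds $(b/q)\gamma\,\xi_\nu=O(\rho\sqrt\epsilon)$ to
$df$, and replaces $E$ by
$$E+\frac{b^2}{q}(2\gamma+\gamma^2)=Ee^{\sigma}.$$
We choose the successive $N$'s so large that the sum of all these errors is as small as
we wish.

Each point is affected by at most $2^m$ steps. So on each remaining support, the
quantities $E$ and $b$ change by factors $1+O(2^m\rho)$ during the whole process. If $\rho$
is small, depending only on $g$ and $\mathcal K$, the inequality $|\mu-4|<1$ therefore
persists, and every step is defined. The total change of $df$ is $O(\sqrt\epsilon)$.

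Up to the errors, $|E|$ never increases, and it is multiplied by at most $e^{-\rho^2/10}$
wherever $\psi_\nu=1$. Each point either undergoes such a step or lies in a discarded
support. So $\theta=e^{-\rho^2/20}$ will do.

\begin{thm} On a smooth Riemannian manifold of dimension $m\geq 3$, every point has a
neighbourhood on which $g(df,df)=0$ has a $C^1$ solution with $df\neq 0$ everywhere.
\label{flex}\end{thm}

{\bf Proof.} Take coordinates centred at the point, and a covector $p_0\neq 0$ with
$g(p_0,p_0)=0$ at $0$. Its real and imaginary parts are independent. Let $\mathcal K$ be a
small compact neighbourhood of $(0,p_0)$. On a small cube $Q$ around $0$, the function
$f=p_0\cdot x$ satisfies $|g(df,df)|\leq\epsilon$, with $\epsilon$ as small as we wish. Apply
Proposition \ref{stage} repeatedly. The total change in $C^1$ is at most
$C\sqrt\epsilon/(1-\sqrt\theta)$, so for small $\epsilon$ all the pairs $(x,df(x))$ stay in
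$\mathcal K$. The sequence converges in $C^1$ to a solution, whose differential is close to
$p_0$.

\medskip

{\bf Remark.} In dimension $\geq 3$, local solutions of (\ref{eik}) with $df\neq 0$ thus
exist in the analytic class for analytic metrics, and in the class $C^1$ for all smooth
metrics, whereas for a generic smooth metric there are none of class $C^2$. We have not
determined for which $\alpha$ solutions of class $C^{1,\alpha}$ always exist.

\end{document}
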